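\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\vi{\varphi}
\def\cC{{\cal C}}
\def\cN{{\cal N}}
\def\cQ{{\cal Q}}
\def\cR{{\cal R}}
\def\proof{\noindent\underline{\sf Proof}\hspace{2mm}}
\def\qed{\hfill{\em q.e.d.}\par\vspace{2mm}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{rem}[teo]{Remark}

\begin{document}

\title{Positive and nodal multibump solutions of scalar field equations:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\sc Abstract.} --
Cerami, Molle and Passaseo proved that the equation
$-\Delta u+a(x)u=|u|^{p-1}u$ in $\R^N$ has infinitely many nodal, or constant
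sign, solutions when the potential decays slowly to its limit and has suitable
dips. We give a short proof of their theorems, including the description of the
solutions. A quadratic penalty makes the energy convex on an explicit set of
functions. We minimize on that set and then maximize over the centres and the
amplitudes of the bumps. No constraint manifold and no blow-up analysis of
approximate solutions is needed.}

\section{Introduction}

We consider the equation
$$
-\Delta u+a(x)u=|u|^{p-1}u\qquad\mbox{in }\R^N,\leqno{(E)}
$$
where $N\ge2$, $p>1$, and $p<\frac{N+2}{N-2}$ if $N\ge3$. It describes standing
waves of nonlinear Schr\"odinger and Klein--Gordon equations. The problem is
variational, but compactness fails because mass can escape to infinity.

Radial symmetry restores compactness and gives infinitely many solutions
\cite{S,BL}. Positive solutions with arbitrarily many bumps were found in
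\cite{CZR} for periodic potentials and in \cite{WY} for radial potentials with
polynomial decay. Without symmetry, Cerami, Passaseo and Solimini \cite{CPS}
obtained infinitely many positive solutions under the assumptions
$$
\begin{array}{ll}
(h_1)& a(x)\to a_\infty>0\ \mbox{ as }|x|\to\infty,\\
(h_2)& a\ge a_0>0\ \mbox{ in }\R^N,\\
(h_3)& a\in L^{N/2}_{\rm loc}(\R^N),\\
(h_4)& (a(x)-a_\infty)e^{\bar\eta|x|}\to+\infty\ \mbox{ as }|x|\to\infty,
\ \mbox{ for some }\bar\eta\in(0,\sqrt{a_\infty}),
\end{array}
$$
together with a smallness condition on $a-a_\infty$. Smallness is avoided in
\cite{DWY,MP} at the price of other hypotheses at infinity.

Cerami, Molle and Passaseo \cite{CMP} replaced smallness by the presence of
dips, and in this way also obtained nodal solutions. Given a function $b\ge0$
on a bounded set $\cN$, extend it by zero and consider
$$
-\Delta u+\big(a(x)-b(\e x)\big)u=|u|^{p-1}u,\qquad u\in H^1(\R^N).\leqno{(P_\e)}
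$$
The main results of \cite{CMP} (Theorems 1.2 and 1.3 there) are the following.

\begin{teo}\label{T1}
Assume $(h_1)$--$(h_4)$. Let $A,B$ be bounded open sets with
$0\in A\subset\subset B$. Let $\cN$ be the union of two disjoint bounded
neighbourhoods $\cN_A$, $\cN_B$ of $\partial A$, $\partial B$, leaving room
between them (see Remark \ref{gap}). Let $b:\cN\to[0,\infty)$ be continuous,
with $\inf_{\partial A\cup\partial B}b>0$ and $\sup_\cN b<a_0$. Then, for every
sufficiently small $\e>0$, $(P_\e)$ has infinitely many nodal solutions.
\end{teo}

\begin{teo}\label{T2}
Assume $(h_1)$--$(h_4)$. Let $B$ be a bounded open set containing $0$ and $\cN$
a bounded neighbourhood of $\partial B$. Let $b:\cN\to[0,\infty)$ be
continuous, with $\inf_{\partial B}b>0$ and $\sup_\cN b<a_0$. Then, for every
sufficiently small $\e>0$, $(P_\e)$ has infinitely many solutions of constant
sign.
\end{teo}

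\begin{rem}\label{gap}{\em
Leaving room means that $B\setminus\bar A\not\subset\bar\cN$. This is how
disjointness is understood in \cite{CMP}, where the proof of Lemma 4.3 starts
from a point of $B\setminus(A\cup\bar\cN)$. It is automatic if $\cN_A$ and
$\cN_B$ have disjoint closures, because a segment crossing $B\setminus\bar A$
from $\partial A$ to $\partial B$ is connected. We need slightly less: that the
extended function $b$ tends to $0$ at some point of $B\setminus\bar A$. By the
same argument, this also holds if $\cN_A,\cN_B$ are open and the extended $b$
is continuous. Neither the proof in \cite{CMP} nor ours concerns touching
neighbourhoods with $b$ bounded away from zero on all of $B\setminus\bar A$.}
\end{rem}

The proof in \cite{CMP} follows the max-min method of \cite{CPS}. The energy is
minimized under nonsmooth local Nehari constraints and barycentre constraints,
and the minimum is maximized over the centres of the bumps. One blow-up analysis
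gives the shape of the resulting functions. A second one, for the linearized
equation, shows that the Lagrange multipliers vanish. The recent papers
\cite{MP,LWZ,ZZ} keep this scheme; in \cite{ZZ} it is combined with stability
estimates uniform in the number of bumps. The closest alternative is the proof
of the theorem of \cite{CPS} by Ao and Wei \cite{AW}. It treats positive
solutions for small $a-a_\infty$, and uses a Lyapunov--Schmidt reduction in
weighted norms, a secondary reduction, and expansions of the interaction between
bumps.

From \cite{CPS,CMP} we keep the max-min strategy, the comparison between levels
that differ by one bump, the way $(h_4)$ is used, and the idea of inserting a
bump by a pointwise maximum. The simplification comes from two changes. The
constraints are replaced by a quadratic penalty, and the amplitudes of the bumps
are maximized along with their centres. The inner problem is then convex. Its
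minimizer is controlled, for any number of bumps, by a single weighted energy
estimate, and convexity shows in a few lines that the penalty vanishes at the
maximum.

The individual tools are classical: reduction by convexity \cite{Am}, quadratic
penalties \cite{He}, truncation of the nonlinearity \cite{DF}, exponential
weights \cite{Ag} and the IMS localization formula. Maximization over a very
large number of peaks is used in \cite{LNW,AWZ}. Apart from basic elliptic
theory, we quote only the standard properties of the ground state.

Section 2 gives a more precise statement and introduces the penalized
functional. Sections 3 and 4 deal with the minimization and the maximization.
Section 5 shows that the maximizers are interior points when $\e$ is small, and
Section 6 completes the proofs.

\section{Notation and variational setting}

After a rescaling we may assume $a_\infty=1$. We write $|\cdot|_s$ for the norm
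of $L^s(\R^N)$, $B_s=B_s(0)$, and
$$
V(x)=a(x)-b(\e x),\qquad \bar a=a_0-\sup b .
$$
Thus $V\ge\bar a>0$ and $0\le b<1$. We work in the Hilbert space $H$ of the
functions $u\in H^1(\R^N)$ for which $\|u\|^2=\int(|\nabla u|^2+Vu^2)$ is
finite. (It equals $H^1(\R^N)$ if $N\ge3$ or $a$ is locally bounded, and it
always contains $C_0^\infty(\R^N)$.) The critical points of
$$
I(u)=\frac12\|u\|^2-\frac1{p+1}\int|u|^{p+1},\qquad u\in H,
$$
solve $(P_\e)$. We denote by $I_\infty$ the same functional with $V\equiv1$.

The next lemma collects known facts \cite{S,BL,Kw,We}; see also
\cite[Chapter 4]{AM}.

\begin{lemma}\label{Lw}
The equation $-\Delta w+w=w^p$ has a positive radial solution
$w\in H^1(\R^N)\cap C^2(\R^N)$, strictly decreasing in $|x|$, which minimizes
$\|u\|_{H^1}/|u|_{p+1}$ on $H^1(\R^N)\setminus\{0\}$. Both $w$ and $\nabla w$
decay exponentially. Every solution $\vi\in H^1(\R^N)$ of
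$-\Delta\vi+\vi=pw^{p-1}\vi$ is a linear combination of
$\partial_1w,\dots,\partial_Nw$.
\end{lemma}

We put $w_z=w(\cdot-z)$ and $m_\infty=I_\infty(w)$, and write $w(s)$ for the
value of $w$ on $|x|=s$. The function
$I_\infty(tw)=\big(\frac{t^2}2-\frac{t^{p+1}}{p+1}\big)\int w^{p+1}$, $t>0$, has
a strict global maximum at $t=1$.

Theorems \ref{T1} and \ref{T2} are special cases of the following result.

\begin{teo}\label{T}
Assume $(h_1)$--$(h_4)$. Let $b\ge0$ be measurable, with bounded support and
$\sup b<a_0$. Let $\Omega_0,\dots,\Omega_d$, $d\ge0$, be disjoint open sets
whose closures do not contain $0$, with $\R^N\setminus\Omega_0$ bounded. Suppose
that
\begin{itemize}
\item[$(b_1)$] $b\ge b_1>0$ in a neighbourhood of
$\Gamma=\bigcup_j\partial\Omega_j$;
\item[$(b_2)$] for each $j\ge1$ there is $\xi_j\in\Omega_j$ with
$\lim_{x\to\xi_j}b(x)=0$.
\end{itemize}
For every $\theta>0$ there are $\bar\e,\bar c>0$ with the following property.
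Let $\e\in(0,\bar\e)$ and $\sigma_0,\dots,\sigma_d\in\{-1,1\}$. Let
$k_0,\dots,k_d\ge0$ be integers, not all zero, with $k_j\le\bar c\,\e^{-N}$ for
$j\ge1$ and $k_0$ arbitrary. Then there are a solution $u$ of $(P_\e)$ and a
set $Z$, made of $k_j$ points in each $\Omega_j/\e$ at mutual distances at least
$1/\theta$, such that
\beq\label{shape}
|u(x)-\sigma_jw(x-z)|\le\theta
\eeq
for a.e.\ $x$, where $z\in\Omega_j/\e$ is a point of $Z$ nearest to $x$. If all
the signs are equal, then $\sigma_0u>0$ a.e.
\end{teo}

This theorem also contains the precise form of Theorems \ref{T1} and \ref{T2}
given in \cite[Theorems 2.4 and 2.5]{CMP}. Fix $0<\delta_*<w(0)/3$ and $\rho_*$
with $w(\rho_*/2)<\delta_*$. A function $u$ {\em emerges positively} around
$x_1,\dots,x_l$ if $(u-\delta_*)^+$ is a sum of nonzero functions of
$H^1_0(B_{\rho_*}(x_i))$, one for each $i$. It {\em emerges negatively} around
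some points if $-u$ emerges positively around them. All the points involved must
have mutual distances at least $2\rho_*$.

\begin{cor}\label{C}
In Theorem \ref{T1}, for every $h\ge1$ there is $\bar\e_h>0$ such that, for all
$\e<\bar\e_h$, $k\ge1$ and $1\le l\le\min(h,k)$, some solution of $(P_\e)$
emerges positively around $l$ points and negatively around $k-l$ points. In
Theorem \ref{T2}, there is $\bar\e>0$ such that, for all $\e<\bar\e$ and
$k\ge1$, some negative solution emerges negatively around $k$ points.
\end{cor}

From now on the assumptions of Theorem \ref{T} are in force. Set
$$
\psi=(w^p,\partial_1w,\dots,\partial_Nw),\qquad
\ell_z(u)=\int_{B_\rho}u(x+z)\psi(x)\,dx\ \in\R^{N+1}.
$$
The radius $\rho$ comes from the next lemma.

\begin{lemma}\label{Lball}
For all sufficiently large $\rho$ and all $\vi\in H^1(B_\rho)$,
$$
\|\vi\|^2_{H^1(B_\rho)}-p\int_{B_\rho}w^{p-1}\vi^2+\rho\,|\ell_0(\vi)|^2
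\ge\frac1\rho\|\vi\|^2_{H^1(B_\rho)} .
$$
\end{lemma}

\proof
Otherwise the inequality fails for some $\rho_n\to\infty$ and $\vi_n$ of norm
$1$ in $H^1(B_{\rho_n})$. In particular $\int_{B_{\rho_n}}\vi_n\psi\to0$. A
subsequence converges in $L^2_{\rm loc}$ to some $\vi$ with
$\|\vi\|_{H^1}\le1$. Since $w$ and $\psi$ decay, $\int\vi\psi=0$ and
$p\int w^{p-1}\vi^2\ge1$.

The second variation of the quotient in Lemma \ref{Lw} shows that
$\|v\|_{H^1}^2-p\int w^{p-1}v^2\ge0$ whenever $\int w^pv=0$. So $\vi$ minimizes
this form on that hyperplane, and $-\Delta\vi+\vi-pw^{p-1}\vi=cw^p$ for some
$c\in\R$. Testing with $w$ gives $c=0$. Thus $\vi$ is a combination of the
$\partial_nw$ and is orthogonal to all of them. Hence $\vi=0$, a contradiction.
\qed

Fix $\eta\in(\bar\eta,1)$. Then fix $\rho\ge1$ as in Lemma \ref{Lball} and
$\delta\in(0,w(\rho)]$ such that
\beq\label{const}
p\,(2w(\rho))^{p-1}\le\tfrac12\min\{\bar a,1-\eta^2\},\qquad
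p(w+\delta)^{p-1}\le pw^{p-1}+\frac1{4\rho}\ \mbox{ in }\R^N .
\eeq
In particular $2w(\rho)<1$. There is one more parameter, $R\ge4\rho$. It will be
subject to finitely many largeness conditions, none of which depends on $\e$ or
on the number of bumps. By $(h_1)$ and $(h_4)$ there is $R_1=R_1(R)$ such that
\beq\label{R1}
e^{-\bar\eta|x|}\le a(x)-1\le1/R\qquad\mbox{for }|x|\ge R_1 .
\eeq
The effect of the dips on a bump centred at $z$ is measured by the continuous
function
$$
\beta(z)=\int b(\e x)\,w_z^2\,dx .
$$
A {\em configuration} is a finite, possibly empty, family $q=((z_i,t_i))_i$ of
centres $z_i\in\R^N$ and amplitudes $t_i\in\R$ such that $|z_i|\ge R_1+R$ and
\beq\label{conf}
\big||t_i|-1\big|\le\frac1R,\qquad\beta(z_i)\le\frac1R,\qquad
|z_i-z_{i'}|\ge3R\quad(i\ne i').
\eeq
We write $\bar t_i=\pm1$ for the sign of $t_i$. To $q$ we associate
$$
M_q=\delta+\max_iw_{z_i},\qquad\cC_q=\{u\in H:\ |u|\le M_q\}
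$$
(with $M_q=\delta$ if $q$ is empty) and the penalized functional
$$
G_q(u)=I(u)+\frac\rho2\sum_i\big|\ell_{z_i}(u)-t_i\ell_0(w)\big|^2 .
$$

\begin{lemma}\label{Lconv}
Let $\kappa=1/(4\rho)$. If $R$ is large, then for every $\e>0$, every
configuration $q$ and every $\vi\in H$,
\beq\label{coer}
Q_q(\vi):=\|\vi\|^2-p\int M_q^{p-1}\vi^2+\rho\sum_i|\ell_{z_i}(\vi)|^2
\ge\kappa\|\vi\|^2 .
\eeq
Consequently
\beq\label{conv}
G_q(v)\ge G_q(u)+G_q'(u)[v-u]+\frac\kappa2\|v-u\|^2\qquad\forall u,v\in\cC_q .
\eeq
\end{lemma}

\proof
Outside the balls $B_\rho(z_i)$ we have $M_q\le2w(\rho)$, so
$V-pM_q^{p-1}\ge V/2$ by (\ref{const}). In $D=B_\rho(z_i)$ we have
$M_q=\delta+w_{z_i}$ and $1-b(\e x)\le V\le2$. Moreover
$\int_Db(\e x)^N\le\beta(z_i)/w(\rho)^2\le C/R$. The H\"older and Sobolev
inequalities give
$$
\int_Db(\e x)\vi^2\le CR^{-1/N}\|\vi\|^2_{L^{2N/(N-1)}(D)}
\le\frac1{4\rho}\|\vi\|^2_{H^1(D)}
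$$
for large $R$. By Lemma \ref{Lball} and (\ref{const}), the contribution of $D$
to $Q_q(\vi)$ is at least
$\frac1{2\rho}\|\vi\|^2_{H^1(D)}\ge\kappa\int_D(|\nabla\vi|^2+V\vi^2)$. This
proves (\ref{coer}). Inequality (\ref{conv}) follows because $\cC_q$ is convex
and $G_q''(u)[\vi,\vi]\ge Q_q(\vi)$ for $u\in\cC_q$.
\qed

The same proof applies to a single bump $(y,\sigma)$, $\sigma=\pm1$, with
$V\equiv1$. In that case $\sigma w_y$ is a critical point of the penalized
functional, so (\ref{conv}) gives
\beq\label{one}
I_\infty(v)+\frac\rho2|\ell_y(v)-\sigma\ell_0(w)|^2\ge m_\infty
\qquad\mbox{if }v\in H^1(\R^N),\ |v|\le\delta+w_y .
\eeq

\section{Minimization for a fixed configuration}

Fix $\chi\in C_0^\infty(B_1,[0,1])$ with $\chi=1$ on $B_{1/2}$, and put
$$
U(x)=\chi(x/R)\,w(x),\qquad W_q=\sum_i\bar t_i\,U(\cdot-z_i).
$$
The summands have disjoint supports, so $|W_q|\le M_q-\delta$. In this section
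$o(1)$ denotes a quantity that tends to $0$ as $R\to\infty$, uniformly in $\e$
and $q$. The constants $C$ do not depend on $R$, $\e$ or $q$.

\begin{prop}\label{Pmin}
If $R$ is large, $G_q$ has a minimizer $u_q$ on $\cC_q$ such that $G_q'(u_q)=0$
and
\beq\label{close}
|u_q-W_q|_\infty+\sup_{x\in\R^N}\|u_q-W_q\|_{H^1(B_\rho(x))}=o(1).
\eeq
\end{prop}

\proof
{\bf Step 1: truncation.} Let $g(x,s)$ be equal to $|s|^{p-1}s$ for
$|s|\le M_q(x)$, and to $\pm M_q(x)^p$ for $\pm s>M_q(x)$. Its difference
quotients in $s$ lie between $0$ and $pM_q^{p-1}$. Define $\tilde G$ by
replacing $|u|^{p+1}/(p+1)$ with $\int_0^ug(x,s)\,ds$ in $G_q$. By
(\ref{coer}), $\tilde G$ is a strongly convex $C^1$ functional on $H$, so it has
a minimizer $u$. Since $\tilde G=G_q$ and $\tilde G'=G_q'$ on $\cC_q$, it
suffices to prove (\ref{close}) for $u$; this implies $u\in\cC_q$ for large $R$.

Write $W=W_q$, $\vi=u-W$ and $\psi_i=\psi(\cdot-z_i)\,{\bf1}_{B_\rho(z_i)}$.
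Then
\beq\label{eqphi}
-\Delta\vi+V\vi-P\vi+\rho\sum_i\ell_{z_i}(\vi)\cdot\psi_i=-\cR ,
\eeq
where $P\vi=g(x,u)-g(x,W)$, $\ 0\le P\le pM_q^{p-1}$, and
$$
\cR=-\Delta W+VW-|W|^{p-1}W+\rho\sum_i(\bar t_i-t_i)\,\ell_0(w)\cdot\psi_i .
$$
By the decay of $w$ and $\nabla w$, (\ref{R1}) and (\ref{conf}), we have
$|\cR+b(\e x)W|_\infty=o(1)$. Also
$\int_{B_R(z_i)}(b(\e x)W)^2\le\beta(z_i)\le1/R$, and a unit ball meets at most
one of the balls $B_R(z_i)$. Hence
\beq\label{res}
|\cR|_\infty\le C,\qquad\sup_x\int_{B_1(x)}\cR^2=o(1).
\eeq

{\bf Step 2: energy estimate.} For $x_0\in\R^N$ and $\gamma>0$, set
$\zeta=e^{-\gamma|x-x_0|}$ and $v=\zeta\vi$. We test (\ref{eqphi}) with
$\zeta^2\vi$. We have
$\int\nabla\vi\cdot\nabla(\zeta^2\vi)=\int|\nabla v|^2-\gamma^2\int v^2$, and
\begin{align*}
\big|\ell_{z_i}(\vi)\cdot\ell_{z_i}(\zeta^2\vi)-|\ell_{z_i}(v)|^2\big|
&=\Big|\iint\psi_i(x)\cdot\psi_i(y)\,v(x)v(y)
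\Big(\frac{\zeta(y)}{\zeta(x)}-1\Big)dx\,dy\Big|\\
&\le(e^{2\gamma\rho}-1)\,|\psi|_2^2\int_{B_\rho(z_i)}v^2 .
\end{align*}
Therefore
$$
Q_q(v)-\big[\gamma^2+\rho(e^{2\gamma\rho}-1)|\psi|_2^2\big]\,|v|_2^2
\le|\zeta\cR|_2\,|v|_2 .
$$
Fix $\gamma$ so small that the bracket is at most $\kappa\bar a/2$. Then
(\ref{coer}) and (\ref{res}) give $\|v\|\le C|\zeta\cR|_2=o(1)$. Thus
$\|\vi\|_{H^1(B_\rho(x_0))}=o(1)$, uniformly in $x_0$.

{\bf Step 3: uniform estimate.} The function $g$ is bounded and, by Step 2, so
are the vectors $\ell_{z_i}(\vi)$. Hence $|-\Delta\vi+V\vi|\le C$ by
(\ref{eqphi}). Since $V\ge0$, Kato's inequality
$\Delta|\vi|\ge({\rm sign}\,\vi)\Delta\vi$, valid when
$\Delta\vi\in L^1_{\rm loc}$ \cite{Ka}, gives $\Delta|\vi|\ge-C$. By the mean
value inequality, for all $s\in(0,1]$ and a.e.\ $x$,
$$
|\vi(x)|\le\frac1{|B_s|}\int_{B_s(x)}|\vi|+Cs^2\le s^{-N/2}o(1)+Cs^2 .
$$
So $|\vi|_\infty=o(1)$.
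\qed

We take $R$ so large that $|u_q-W_q|\le\delta/2$. Then
\beq\label{size}
\begin{array}{ll}
\bar t_iu_q\ge w(\rho)/2&\mbox{in }B_\rho(z_i),\\
|u_q|\le2w(\rho)&\mbox{outside }\bigcup_iB_\rho(z_i),\\
|u_q|\le w(\rho)/2&\mbox{outside }\bigcup_iB_R(z_i).
\end{array}
\eeq
Define
$$
\mu(q)=G_q(u_q)=\min_{\cC_q}G_q .
$$
Since $|u_q|\le M_q-\delta/2$, we have $u_q\in\cC_{\tilde q}$ for all
configurations $\tilde q$ near $q$. Hence
$\mu(\tilde q)\le G_{\tilde q}(u_q)$, and $\mu$ is upper semicontinuous.

We also need a decay estimate. Let $\Phi(s)$ be the mean value of $e^{sy_1}$
over the sphere $|y|=1$. Then $\Phi(0)=1$,
$\ \Delta\Phi(\nu|x|)=\nu^2\Phi(\nu|x|)$, and $e^{-cs}\Phi(s)\to\infty$ as
$s\to\infty$ for every $c<1$.

\begin{lemma}\label{Ldec}
Let $\sigma=\pm1$ and $\nu>0$. Suppose that $B_s(x_0)\subset\{|x|\ge R_1\}$
meets no ball $B_\rho(z_i)$ with $\bar t_i=\sigma$, and that
$V\ge\nu^2+(2w(\rho))^{p-1}$ in $B_s(x_0)$. Then
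$\sigma u_q(x_0)\le1/\Phi(\nu s)$.
\end{lemma}

\proof
In $B_s(x_0)$ the function $u_q$ is continuous, because $\Delta u_q$ is bounded.
By (\ref{size}), the points of this ball where $\sigma u_q>0$ lie outside all
the balls $B_\rho(z_i)$. There $\sigma u_q\le2w(\rho)<1$ and
$\Delta(\sigma u_q)=(V-|u_q|^{p-1})\sigma u_q\ge\nu^2\sigma u_q$. The maximum
principle gives $\sigma u_q(x)\le\Phi(\nu|x-x_0|)/\Phi(\nu s)$ in $B_s(x_0)$.
\qed

\section{Maximization over the configurations}

We now fix $R$ so large that the previous results hold and
\beq\label{Rfix}
\frac{w(0)}R\le\delta,\qquad 4w(R)\le w(\rho),\qquad
\frac1R<b_1\int_{B_1}w^2 .
\eeq
Two more conditions on $R$ appear at the beginning of Section 6.

The next two lemmas bound, from above and from below, the change of $\mu$ when
one bump is added. In both, $o(\cdot)$ refers to $L\to\infty$. The constants and
the remainders are uniform with respect to $\e$ and to the configurations.

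\begin{lemma}\label{Lup}
Let $q=q'\cup\{(y,t)\}$ be a configuration. Suppose that the origin, and all the
centres whose amplitude has sign opposite to $t$, are at distance at least $3L$
from $y$. Then
$$
\mu(q)\le\mu(q')+m_\infty+o(1).
$$
Moreover, there is $c_0>0$ such that
$$
\mu(q)\le\mu(q')+m_\infty-c_0+o(1)
$$
if $||t|-1|=1/R$, or $\beta(y)=1/R$, or $|y-z_i|=3R$ for a centre $z_i$ of $q'$.
\end{lemma}

\proof
By symmetry we assume $t>0$, so that $3/4\le t\le2$. Let $u=u_{q'}$ and let $L$
be large. Lemma \ref{Ldec}, with $\sigma=-1$ and $\nu^2=\bar a/2$, gives
$u\ge-1/\Phi(\nu L)$ on $\overline{B_L(y)}$. Put
$$
\omega=\frac1{\Phi(\nu L)}+2w(L),\qquad v=tw_y-\omega .
$$
Then $\omega$ is exponentially small in $L$, and $v\le u$ on $\partial B_L(y)$.
Let $\hat u=u\vee v$ in $B_L(y)$ and $\hat u=u$ elsewhere. Since
$tw_y\le w_y+\delta$ by (\ref{Rfix}), we have $\hat u\in\cC_q$.

By (\ref{size}) and (\ref{Rfix}), $u\le w(\rho)/2\le v$ in $B_\rho(y)$, while
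$v\le2w(R)\le u$ in each ball $B_\rho(z_i)$ with $t_i>0$. The balls with $t_i<0$
do not meet $B_L(y)$. So the old penalty terms are unchanged, and the new one is
$O(\omega^2)$. Let $E$ denote the functional $I$ with the integrals restricted
to $B_L(y)$. Since $E(u\vee v)+E(u\wedge v)=E(u)+E(v)$,
\beq\label{lattice}
\mu(q)\le G_q(\hat u)=\mu(q')+E(v)-E(u\wedge v)+o(1).
\eeq
As $\omega L^N\to0$ and $a\to1$ uniformly on $B_L(y)$,
$$
E(v)=I_\infty(tw)-\frac{t^2}2\beta(y)+o(1).
$$
Next, $-\omega\le u\wedge v\le2w(\rho)$ in $B_L(y)$: the upper bound holds for
$u$ in $B_\rho(y)$ and for $v$ elsewhere. By (\ref{const}),
$$
E(u\wedge v)\ge\frac{\bar a}4\int_{B_L(y)}(u\wedge v)^2\ge0 .
$$
The first assertion now follows from (\ref{lattice}).

If $|t-1|=1/R$, then $m_\infty-I_\infty(tw)$ is bounded below by a positive
constant. If $\beta(y)=1/R$, then $t^2\beta(y)/2\ge1/(4R)$. If $|y-z_i|=3R$,
then $t_i>0$ and $u\wedge v=v\ge w(4R)/2$ in $B_\rho(z_i)$, so
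$E(u\wedge v)\ge\bar a|B_\rho|w(4R)^2/16$. We take as $c_0$ the least of these
three constants.
\qed

\begin{lemma}\label{Llow}
Let $q=q'\cup\{(y,\sigma)\}$ be a configuration, with $\sigma=\pm1$, and let
$L\ge2R$. Suppose that $B_{2L}(y)\subset\{|x|\ge R_1\}$ contains no centre of
$q'$, and that $b(\e x)\le\tau\le(1-\eta^2)/2$ a.e.\ in $B_{2L}(y)$. Then
$$
\mu(q)\ge\mu(q')+m_\infty+c_1e^{-\bar\eta|y|}-C_1\tau L^N-o(e^{-2\bar\eta L}),
$$
where $c_1,C_1$ are positive constants.
\end{lemma}

\proof
Let $u=u_q$ and $S=B_{L+1}(y)\setminus B_L(y)$. A ball of radius $L-\rho-1$
centred in $S$ lies in $B_{2L-\rho}(y)\setminus B_\rho(y)$. Hence Lemma
\ref{Ldec} applies, with $\nu=\eta$ and with both signs. Since
$\eta>\bar\eta$,
$$
\int_Su^2\le\frac{CL^{N-1}}{\Phi(\eta(L-\rho-1))^2}=o(e^{-2\bar\eta L}).
$$
Take $\chi_1,\chi_2\ge0$ with gradients bounded independently of $L$, such that
$\chi_1^2+\chi_2^2=1$, $\ \chi_2=1$ in $B_L(y)$ and $\chi_2=0$ outside
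$B_{L+1}(y)$. Since $|u-W_q|\le\delta/2$, we have $\chi_1u\in\cC_{q'}$ and
$|\chi_2u|\le\delta+w_y$. The penalty splits exactly between $\chi_1u$ and
$\chi_2u$, so
\begin{multline*}
G_{q'}(\chi_1u)+G_{(y,\sigma)}(\chi_2u)-G_q(u)\\
=\frac12\int\big(|\nabla\chi_1|^2+|\nabla\chi_2|^2\big)u^2
+\frac1{p+1}\int\big(1-\chi_1^{p+1}-\chi_2^{p+1}\big)|u|^{p+1}
\le C\int_Su^2 .
\end{multline*}
Now $G_{q'}(\chi_1u)\ge\mu(q')$. By (\ref{one}), (\ref{R1}) and the bound
$|u|\ge w(\rho)/2$ in $B_1(y)$,
$$
G_{(y,\sigma)}(\chi_2u)\ge m_\infty+\frac12\int(V-1)\chi_2^2u^2
\ge m_\infty+c_1e^{-\bar\eta|y|}-C_1\tau L^N .
$$
The three estimates give the lemma.
\qed

We can now define the set on which $\mu$ is maximized. Fix $r>0$ such that
$b\ge b_1$ in the $2r$-neighbourhood of the compact set $\Gamma$ and $B_r$ meets
no $\Omega_j$. Assume $r/\e\ge R_1+3R$. By (\ref{Rfix}), $\beta(z)>1/R$ whenever
$z$ is within distance $r/\e$ of $\Gamma/\e$. Hence the sets
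$$
D_j=\{z\in\Omega_j/\e:\ \beta(z)\le1/R\},\qquad j=0,\dots,d,
$$
are closed, and lie at distance at least $r/\e$ from each other and from the
origin. They are compact for $j\ge1$.

Fix the signs $\sigma_0,\dots,\sigma_d$. For $k=(k_0,\dots,k_d)$, let $\cQ_k$ be
the set of configurations that consist, for each $j$, of $k_j$ pairs
$(z,t)\in D_j\times[\sigma_j-1/R,\sigma_j+1/R]$. Listing the pairs, we regard
$\cQ_k$ as a closed subset of a Euclidean space. Put
$$
\mu_k=\sup_{\cQ_k}\mu ,
$$
and let $k-{\bf e}_j$ be obtained from $k$ by lowering $k_j$ by one.

\begin{prop}\label{Pmax}
Suppose that $\cQ_{(0,k_1,\dots,k_d)}\ne\emptyset$. Then, for every $k_0\ge0$,
the set $\cQ_k$ is nonempty and $\mu_k$ is attained. If $k_0\ge1$, then
\beq\label{strict}
\mu_k>\mu_{k-{\bf e}_0}+m_\infty .
\eeq
\end{prop}

\proof
We use induction on $k_0$. For $k_0=0$ the set $\cQ_k$ is compact, and $\mu$ is
upper semicontinuous.

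Let $k_0\ge1$ and let $q'$ attain $\mu_{k-{\bf e}_0}$. Choose $T>R_1$ so that
$B_T$ contains the centres of $q'$, the support of $b(\e\,\cdot)$ and the
complement of $\Omega_0/\e$. Take $|y|=T+2L$. For large $L$ we have
$q'\cup\{(y,\sigma_0)\}\in\cQ_k$, and Lemma \ref{Llow} with $\tau=0$ gives
$$
\mu_k\ge\mu_{k-{\bf e}_0}+m_\infty+c_1e^{-\bar\eta T}e^{-2\bar\eta L}
-o(e^{-2\bar\eta L}).
$$
This proves (\ref{strict}).

Suppose that a maximizing sequence in $\cQ_k$ is unbounded. Along a subsequence,
a centre in $D_0$ tends to infinity, while all centres of the opposite sign stay
bounded. Lemma \ref{Lup} with $L\to\infty$ then gives
$\mu_k\le\mu_{k-{\bf e}_0}+m_\infty$, contrary to (\ref{strict}). So maximizing
sequences are bounded, and $\mu_k$ is attained by upper semicontinuity.
\qed

\section{Position of the maximizers for small $\e$}

\begin{prop}\label{Pint}
There are $\bar\e,\bar c>0$ such that, if $\e<\bar\e$ and
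$k_j\le\bar c\,\e^{-N}$ for $j\ge1$, then $\mu_k$ is attained, and every
maximizer is an interior point of $\cQ_k$.
\end{prop}

\proof
We first show that $\cQ_k\ne\emptyset$ and that
\beq\label{step}
\mu_k\ge\mu_{k-{\bf e}_j}+m_\infty-c_0/3\qquad\mbox{whenever }k_j\ge1 .
\eeq
Fix $L\ge2R$ so that the remainder in Lemma \ref{Llow} is at most $c_0/6$. Then
fix $\tau\in(0,(1-\eta^2)/2]$ with $C_1\tau L^N\le c_0/6$ and
$\tau|w|_2^2\le1/(2R)$. By $(b_2)$ there is $s>0$ such that, for all $j\ge1$,
$B_{2s}(\xi_j)\subset\Omega_j$ and $b\le\tau$ a.e.\ in $B_{2s}(\xi_j)$.

For a suitable $\bar c>0$ and all small $\e$, the ball $B_{s/\e}(\xi_j/\e)$
contains at least $\bar c\,\e^{-N}$ disjoint balls $B_{2L}(y)$. Their centres
belong to $D_j$, because
$$
\beta(y)\le\tau|w|_2^2+\int_{|x|\ge s/\e}w^2\le1/R .
$$
Let $j\ge1$, $1\le k_j\le\bar c\,\e^{-N}$ and $q'\in\cQ_{k-{\bf e}_j}$. One of
these balls contains no centre of $q'$. For that ball,
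$q=q'\cup\{(y,\sigma_j)\}$ belongs to $\cQ_k$, and
$\mu(q)\ge\mu(q')+m_\infty-c_0/3$ by Lemma \ref{Llow}.

Starting from the empty configuration, we obtain
$\cQ_{(0,k_1,\dots,k_d)}\ne\emptyset$, so Proposition \ref{Pmax} applies. The
last inequality gives (\ref{step}) for $j\ge1$, and (\ref{strict}) gives it for
$j=0$.

Now let $q$ be a maximizer. Lemma \ref{Lup} applies to each of its bumps, with
$r/(3\e)$ in the role of $L$. For small $\e$ its remainder is at most $c_0/3$.
If a bump centred in $D_j$ gave equality in one of the conditions
(\ref{conf}), we would have
$$
\mu_k\le\mu_{k-{\bf e}_j}+m_\infty-2c_0/3,
$$
which contradicts (\ref{step}). So all the inequalities (\ref{conf}) are strict.
Since the sets $\Omega_j$ are open, $q$ is an interior point.
\qed

\section{Proof of the theorems}

\noindent\underline{\sf Proof of Theorem \ref{T}}\hspace{2mm}
By parity, the vectors
$\ell_0(w),\ell_0(\partial_1w),\dots,\ell_0(\partial_Nw)$ are positive multiples
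of the coordinate vectors of $\R^{N+1}$. In view of (\ref{close}), we may assume
that $R$ was fixed so large that, for every $\e$ and every configuration $q$,
\begin{itemize}
\item[(i)] for each $i$, the vectors $\ell_0(w)$,
$\ell_{z_i}(\partial_1u_q),\dots,\ell_{z_i}(\partial_Nu_q)$ form a basis of
$\R^{N+1}$;
\item[(ii)] $|u_q-W_q|_\infty+w(R/2)\le\theta$ and $3R\ge1/\theta$.
\end{itemize}
Let $q$ be a maximizer given by Proposition \ref{Pint}. Put $u=u_q$ and
$$
\lambda_i=\ell_{z_i}(u)-t_i\ell_0(w).
$$
We claim that every $\lambda_i$ is zero.

Every $\tilde q$ near $q$ belongs to $\cQ_k$, and $u\in\cC_{\tilde q}$. We have
$$
|\ell_{\tilde z}(\vi)-\ell_z(\vi)|\le|\psi|_2\,|\nabla\vi|_2\,|\tilde z-z|
\qquad\forall\vi\in H .
$$
Since $G_q'(u)=0$, it follows that
$\|G_{\tilde q}'(u)\|_{H^*}=O(|\tilde q-q|)$. We apply (\ref{conv}) for
$\tilde q$, with $v=u_{\tilde q}$, and use $\mu(\tilde q)\le\mu(q)$:
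$$
G_{\tilde q}(u)\le\mu(\tilde q)+\frac1{2\kappa}\|G_{\tilde q}'(u)\|_{H^*}^2
\le G_q(u)+O(|\tilde q-q|^2).
$$
With $u$ fixed, the function $\tilde q\mapsto G_{\tilde q}(u)$ is of class
$C^1$, because $u\in H^1(\R^N)$. So its gradient vanishes at $q$.
Differentiating with respect to $t_i$ and $z_i$, we find
$$
\lambda_i\cdot\ell_0(w)=0,\qquad
\lambda_i\cdot\ell_{z_i}(\partial_nu)=0\quad(n=1,\dots,N).
$$
By (i), $\lambda_i=0$. Therefore $I'(u)=G_q'(u)=0$, and $u$ solves $(P_\e)$.

Let $Z$ be the set of centres of $q$. If $z_i$ is a centre nearest to $x$, then
$W_q(x)=\bar t_iU(x-z_i)$. As $|U-w|\le w(R/2)$, condition (ii) gives
(\ref{shape}).

Finally, suppose that all the signs are equal, say to $+1$. Then
$u\ge-\delta/2$. Testing the equation with $u^-$ and using (\ref{const}), we get
$$
\bar a|u^-|_2^2\le\|u^-\|^2=\int(u^-)^{p+1}\le\frac{\bar a}2|u^-|_2^2 ,
$$
so $u\ge0$. By the strong maximum principle for potentials in $L^1_{\rm loc}$
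\cite{BP}, a nontrivial nonnegative supersolution of $-\Delta+V$ is positive
a.e. Hence $u>0$ a.e., and everywhere if $a$ is locally bounded.
\qed

\noindent\underline{\sf Proof of Corollary \ref{C} and Theorems \ref{T1},
\ref{T2}}\hspace{2mm}
Put $\Omega_0=\R^N\setminus\bar B$ and $\sigma_0=-1$. In the setting of Theorem
\ref{T2} take $d=0$. In that of Theorem \ref{T1} take $d=1$,
$\Omega_1=B\setminus\bar A$ and $\sigma_1=1$. Condition $(b_1)$ holds by the
continuity of $b$, and $(b_2)$ holds by Remark \ref{gap}.

Choose $\theta<\min\{\delta_*-w(\rho_*/2),\,1/(3\rho_*)\}$. By (\ref{shape}),
$|u|<\delta_*$ outside the balls $B_{\rho_*/2}(z)$, $z\in Z$. In such a ball,
with $z\in\Omega_j/\e$, we have $\sigma_ju>-\delta_*$, and $\sigma_ju>\delta_*$
on a concentric ball of fixed radius. So $u$ emerges around $z$ with sign
$\sigma_j$.

Corollary \ref{C} follows by taking $k_0=k$ when $d=0$. When $d=1$, take $k_1=l$
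and $k_0=k-l$, with $\e$ so small that $h\le\bar c\,\e^{-N}$.

For fixed small $\e$ (and $l=1$), the measure of $\{|u|>\delta_*\}$ tends to
infinity with $k$. So these solutions are infinitely many, which proves Theorems
\ref{T1} and \ref{T2}.
\qed

\end{document}
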